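\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfomega}{\boldsymbol{\omega}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\Ov}[1]{\overline{#1}}
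\newcommand{\iQ}{\int_Q}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}

\title{Time periodic flows of heated compressible fluids\\ via a variational inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl, Gwiazda and \'Swierczewska-Gwiazda proved that the Navier--Stokes--Fourier system has a time periodic weak solution for any time periodic boundary temperature and potential force. We give a simpler, self--contained proof. The entropy inequality and the ballistic energy balance are read as one variational inequality, whose regularization is solved by a single application of Schauder's theorem. No Galerkin scheme, artificial pressure, boundary penalization or heat equation is needed. The proof also covers non--potential forces in two dimensions or for small mass.
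\end{abstract}

\tableofcontents

\section{Introduction}

A gas in a closed vessel whose wall is warmed and cooled periodically should admit a motion with the same period, however strong the heating. Let the gas fill a bounded domain $\Omega\subset\mathbb{R}^d$, $d=2,3$. Its density $\vr$, velocity $\vu$ and absolute temperature $\vt$ obey the \emph{Navier--Stokes--Fourier system}
\begin{mdframed}
\begin{equation}\label{i1}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\vr\,\bfomega\times\vu+\Grad p&=\Div\bS+\vr\Grad G,\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vq&=\bS:\Grad\vu-p\Div\vu,
\end{aligned}
\end{equation}
\end{mdframed}
with a constant rotation vector $\bfomega$ and
\[
\bS=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb{I}\Big)+\eta(\vt)\Div\vu\,\mathbb{I},\qquad \vq=-\kappa(\vt)\Grad\vt .
\]
On the wall we prescribe
\begin{mdframed}
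\begin{equation}\label{i2}
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\vt_B .
\end{equation}
\end{mdframed}
Both $\vt_B$ and the potential $G$ have period $T$ in time.

For small data, periodic solutions can be found by perturbation, see Valli and Zaj\k{a}czkowski \cite{VZ} and, recently, Deguchi \cite{De}. For large data, periodic weak solutions were obtained in \cite{FMPS} for isentropic flows, and by Feireisl, Mucha, Novotn\'y and Pokorn\'y \cite{FMNP} for the full system with a Robin condition on the temperature; see also Axmann and Pokorn\'y \cite{AP}. The Dirichlet problem \eqref{i1}, \eqref{i2} was solved by Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS}, in the class of weak solutions introduced by Chaudhuri and Feireisl \cite{CF}.

The proof in \cite{FGS} replaces the Dirichlet condition by a nonlinear Robin condition, and solves the new problem by adapting the construction of \cite{FMNP}. That construction starts from a quasilinear heat equation, and removes in turn a Galerkin approximation, a regularization in time, an artificial viscosity and an artificial pressure. The boundary penalty is a fifth limit. Feireisl and Kwon \cite{FK} follow the same route for a hard sphere pressure, and we know of no other.

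Our aim is to prove the theorem of \cite{FGS} with one fixed point and two limits, which share one compactness argument. We quote no existence or compactness theorem for fluid equations. There are three simplifications.
\begin{itemize}
\item \emph{The weak formulation is a variational inequality} on the convex set of positive temperatures with trace $\vt_B$. Varying $\vt$ upwards gives the entropy inequality. Varying $(\vu,\vt)$ towards $(0,\tvt)$ gives the ballistic energy balance. So the boundary condition and the positivity of $\vt$ can be imposed as constraints, and no equation for $\vt$ has to be solved.
\item \emph{A ceiling on the density} replaces the artificial pressure. Mass that would exceed the ceiling is removed. The first limit then needs no pressure estimate.
\item \emph{The uniform bounds reduce to two inequalities} between the maximal energy $\cE$ and the dissipation $D$ over a period: $D\le c(\lambda)+\lambda\cE^{1/2}$ for every $\lambda>0$, and $\cE\le cD^2$.
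\end{itemize}

Several ingredients are borrowed. The use of the third law of thermodynamics, of the harmonic extension of $\vt_B$ and of the potential $G$ in the energy estimate comes from \cite{FS,FGS}, as does the exponent $1/15$ in the pressure estimate. Linear damping of the density and elliptic regularization in time appear in \cite{FMNP}. A density cut--off was used by Mucha and Pokorn\'y \cite{MP}, and an absorption term by Chaudhuri, Mucha and Zatorska \cite{CMZ}. Higher order regularization in the variables dual to the conserved ones is familiar from J\"ungel \cite{J}. Solving a variational inequality by a fixed point goes back to Hartman and Stampacchia \cite{HS}. The compactness method is that of Lions \cite{L} and Feireisl \cite{F}, as developed in \cite{FN,FMNP}. The paper \cite{FGS} refers to the literature for that step; we write it out.

Section \ref{M} states the hypotheses and the theorem. Approximate solutions are constructed in Section \ref{A} and estimated in Section \ref{U}. Both limits are carried out in Section \ref{C}. Section \ref{R} treats non--potential forces.

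\section{Main result}\label{M}

Let $S_T=\mathbb{R}/T\mathbb{Z}$ and $Q=S_T\times\Omega$. We write $L^qL^r$ for $L^q(S_T;L^r(\Omega))$, and similarly for other spaces. Also $H^m=W^{m,2}$ and $D_t=\partial_t+\vu\cdot\Grad$. Positive constants $c$, and those implied by $\lesssim$, depend only on the data and on an upper bound for the total mass. Any further dependence is indicated.

\subsection{Constitutive theory}

The hypotheses are those of \cite{FGS}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{m1}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr\,\cS(Z)+\frac{4a}3\vt^3 .
\end{equation}
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{m2}
0<\frac{\frac53P-P'Z}{Z}\le c,\quad \lim_{Z\to\infty}\frac{P}{Z^{5/3}}=p_\infty>0,\quad
\cS'=-\frac32\,\frac{\frac53P-P'Z}{Z^2},\quad \lim_{Z\to\infty}\cS=0 .
\end{equation}
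The transport coefficients are of class $C^1$, and
\begin{equation}\label{m3}
1+\vt\lesssim\mu,\quad |\mu'|\lesssim1,\quad 0\le\eta\lesssim1+\vt,\quad 1+\vt^\beta\lesssim\kappa\lesssim1+\vt^\beta,\quad \beta>6 .
\end{equation}

We record some consequences. By \eqref{m2}, $P/Z^{5/3}$ decreases, so $p_\infty Z^{5/3}\le P\lesssim Z+Z^{5/3}$ and $P'\gtrsim1+Z^{2/3}$. Hence
\begin{equation}\label{m4}
\vr^{5/3}+\vt^4\lesssim p,\ \vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad \partial_\vr p\gtrsim\vt+\vr^{2/3}.
\end{equation}
Next, $0<\cS\lesssim1+\log^+(1/Z)$. For large $Z$ we have $\cS\le\lambda$, and for bounded $Z$ we have $\vr\cS=\vt^{3/2}Z\cS\lesssim\vt^{3/2}$. Thus
\begin{equation}\label{m5}
0\le\vr s\le\lambda\vr+c(\lambda)(1+\vt^3)\quad\text{for every }\lambda>0 .
\end{equation}
Finally, consider the Gibbs function $g=e-\vt s+p/\vr=\vt\big(\frac{5P}{2Z}-\cS\big)$. Differentiation gives $\partial_\vr g=\vt P'/\vr$ and $\partial_\vt g=-Z\cS'-\cS$. Therefore
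\begin{gather}
{\rm d}p=\vr\,{\rm d}g+\vr s\,{\rm d}\vt,\qquad |\partial_\vt g|^2\lesssim 1+1/Z\lesssim\big(\vt^{1/2}+\vr/\vt\big)\,\partial_\vr g,\label{m6}\\
p_\infty\vr^{2/3}-c(\alpha)\,\vt Z^{-\alpha}\le g\lesssim\vt+\vr^{2/3}\quad\text{for every }\alpha>0 .\label{m7}
\end{gather}

\subsection{Weak solutions}

The entropy production and the ballistic energy are
\[
\sigma=\frac{\bS:\Grad\vu}{\vt}+\frac{\kappa(\vt)|\Grad\vt|^2}{\vt^2},\qquad E_{\tvt}=\frac12\vr|\vu|^2+\vr e-\tvt\vr s .
\]
To a triple $(\vr,\vt,\vu)$ we associate the functionals
\begin{align*}
\sM(\bfphi)&=\iQ\Big[-\vr\vu\cdot D_t\bfphi-p\Div\bfphi+\bS:\Grad\bfphi+\vr(\bfomega\times\vu-\Grad G)\cdot\bfphi\Big],\\
\sN(\phi)&=\iQ\Big[-\vr sD_t\phi-\frac{\vq}{\vt}\cdot\Grad\phi-\sigma\phi\Big],\\
\sH(\psi,\tvt)&=\iQ\Big[-\psi'E_{\tvt}+\psi\Big(\tvt\sigma-\vr\vu\cdot\Grad G+\vr sD_t\tvt+\frac{\vq}{\vt}\cdot\Grad\tvt\Big)\Big].
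\end{align*}

\begin{mdframed}
\begin{Definition}[{\bf weak solution}]\label{D1}
A triple $(\vr,\vt,\vu)$ with $\vr\ge0$, $\vt>0$ a.e.\ is a time periodic weak solution of \eqref{i1}, \eqref{i2} if it has the following properties.
\begin{itemize}
\item {\bf Regularity:} $\vr\in C_{\rm weak}(S_T;L^{5/3})$, $\vr\vu\in C_{\rm weak}(S_T;L^{5/4})$, $\vu$ and $\vt-\vt_B$ lie in $L^2H^1_0$, and $\vt^{\beta/2}$ and $\log\vt$ lie in $L^2H^1$.
\item {\bf Equation of continuity:} for all $\phi\in C^1(\Ov Q)$,
\[
\iQ\Big[b(\vr)D_t\phi+\big(b(\vr)-\vr b'(\vr)\big)\phi\Div\vu\Big]=0,
\]
both for $b(\vr)=\vr$ and for all $b\in C^1(\mathbb{R})$ with $b'\in C_c(\mathbb{R})$.
\item {\bf Momentum equation:} $\sM(\bfphi)=0$ for all $\bfphi\in C^1_c(Q;\mathbb{R}^d)$.
\item {\bf Entropy inequality:} $\sN(\phi)\ge0$ for all $0\le\phi\in C^1_c(Q)$.
\item {\bf Ballistic energy balance:} $\sH(\psi,\tvt)\le0$ for all $0\le\psi\in C^1(S_T)$ and all $0<\tvt\in C^1(\Ov Q)$ with $\tvt|_{\partial\Omega}=\vt_B$.
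\end{itemize}
\end{Definition}
\end{mdframed}

\begin{Remark}
This is the notion of solution of \cite{CF}, adopted in \cite{FGS}. In the arXiv version of \cite{FGS}, the term $\vr s\,\partial_t\tvt$ is missing from the displayed definition. That is a misprint: the term is present in \cite{CF} and in the inequality derived in \cite[Section 3.2]{FGS}.
\end{Remark}

\subsection{Main result}

\begin{mdframed}
\begin{Theorem}[{\bf time periodic solutions}, \cite{FGS}]\label{T1}
Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded domain of class $C^{2+\nu}$, and assume \eqref{m1}--\eqref{m3}. Let $G\in W^{1,\infty}(Q)$ and $\vt_B\in C^3(S_T\times\mathbb{R}^d)$ with $\inf_Q\vt_B>0$. Then for every $M_0>0$ there is a time periodic weak solution with $\int_\Omega\vr(t,\cdot)=M_0$ for all $t\in S_T$.
\end{Theorem}
\end{mdframed}

\section{Approximate problem}\label{A}

Let $\Theta(t,\cdot)$ be the harmonic extension of $\vt_B(t,\cdot)|_{\partial\Omega}$. By the maximum principle and Schauder estimates, $\Theta\in C^1(\Ov Q)$ and $\inf\Theta>0$. Until the last step we use only test temperatures from
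\[
\mathcal{T}=\{\tvt>0:\ \tvt-\Theta\in C_c^\infty(Q)\}.
\]
Put $\vr_0=M_0/|\Omega|$. We take a small $\delta>0$, the ceiling $L=\delta^{-3}$, and $0<\ep\le\delta^8$. In particular we assume $\vr_0+2\le L$ and $\ep<\inf\Theta$.

The unknown $\vw=(\vu,\vt-\Theta)$ is sought in the closed convex set $\cC=\{\vw\in X:\vt\ge\ep\}$, where
\[
X=H^1\big(S_T;H^3_0(\Omega;\mathbb{R}^{d+1})\big),\qquad
\langle\vw,\vz\rangle=\int_{S_T}\ep^8(\vw,\vz)_{H^3}+\ep^{16}(\partial_t\vw,\partial_t\vz)_{H^3}.
\]
Note that $0\in\cC$, and that $X$ is compactly embedded in $C(S_T;C^1(\Ov\Omega))$. The approximate problem is
\begin{mdframed}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)-\ep\Delta\vr=\delta\vr_0-A,\qquad \Grad\vr\cdot\mathbf n|_{\partial\Omega}=0,\label{a1}\\
\langle\vw,\vz\rangle+\sL(\vz)\ge0\quad\text{for all }\vz\in X\text{ with }\vw+\vz\in\cC,\label{a2}
\end{gather}
\end{mdframed}
where
\begin{gather*}
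A=\delta\vr+f,\qquad f=\chi(\vr)|\Div\vu|,\qquad \chi(\vr)=\frac L\ep(\vr-L+\ep)^+,\qquad \vF=(A+\delta|\vu|)\vu,\\
\sL(\bfphi,\phi)=\sM(\bfphi)+\sN(\phi)+\iQ\Big[\vF\cdot\bfphi+\frac\ep2\Grad\vr\cdot\Grad(\vu\cdot\bfphi)+\delta\vt^\beta\phi\Big].
\end{gather*}
The overflow $f$ keeps the density below $L$, and the source $\delta\vr_0$ restores the mass. The terms $\delta|\vu|\vu$ and $\delta\vt^\beta$ only provide integrability for the limit $\ep\to0$. We use \eqref{a1} in the form
\begin{equation}\label{a3}
\iQ\vr D_t\xi=\iQ\big[\ep\Grad\vr\cdot\Grad\xi+(A-\delta\vr_0)\xi\big],\qquad \xi\in H^1(Q).
\end{equation}

\subsection{Approximate ballistic energy balance}

Define the dissipation
\[
D=1+\langle\vw,\vw\rangle+\iQ(\sigma+\sigma_\delta),\qquad \sigma_\delta=A|\vu|^2+\delta|\vu|^3+\delta\vt^{\beta+1}+\delta^{-2}f .
\]
By \eqref{m3} and the inequalities of Korn and Poincar\'e,
\begin{equation}\label{a4}
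\|\vu\|^2_{L^2H^1}+\|\vt\|^2_{L^2H^1}+\|\vt^{\beta/2}\|^2_{L^2H^1}+\|\log\vt\|^2_{L^2H^1}+\|\vq/\vt\|_{L^1(Q)}\lesssim D .
\end{equation}

\begin{Lemma}\label{L1}
Let $\vw\in\cC$, and let $\vr\in H^1(Q)$ solve \eqref{a1} with $0<\inf\vr$ and $\vr\le L$.
\begin{itemize}
\item[(a)] If $\psi\in C^1(S_T)$, $0\le\psi\le1$, and $\tvt\in\mathcal T$, then
\[
\sL\big(\psi\vu,\psi(\vt-\tvt)\big)\ge\sH(\psi,\tvt)+c\iQ\psi\sigma_\delta-c(\tvt)\,\delta D .
\]
\item[(b)] If $\langle\vw,\vw\rangle+\sL(\vw)\le0$, then
\begin{equation}\label{a5}
D\le c(\lambda)+\lambda\|\vr\|^2_{L^2L^{6/5}}\quad\text{for every }\lambda>0 .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By \eqref{m6}, $\vr sD_t\vt=D_tp-\vr D_tg$. Since $\vr e=\vt\vr s-p+\vr g$, integration by parts gives
\[
-\iQ\vr sD_t(\psi\vt)=\iQ\big[-\psi'\vr e+\psi p\Div\vu+\vr D_t(\psi g)\big].
\]
Moreover,
\[
\vr\vu\cdot D_t(\psi\vu)=\tfrac12\psi'\vr|\vu|^2+\vr D_t\big(\tfrac12\psi|\vu|^2\big),\qquad
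\frac{\vq}{\vt}\cdot\Grad\vt+\sigma\vt=\bS:\Grad\vu .
\]
We insert these identities in $\sL$ and apply \eqref{a3} with $\xi=\psi(g-\frac12|\vu|^2)$. The result is
\begin{multline*}
\sL\big(\psi\vu,\psi(\vt-\tvt)\big)=\sH(\psi,\tvt)+\iQ\psi\Big[\tfrac12(A+\delta\vr_0)|\vu|^2+\delta|\vu|^3\\
+\delta\vt^\beta(\vt-\tvt)+\delta(\vr-\vr_0)g+fg+\ep\Grad\vr\cdot\Grad g\Big].
\end{multline*}
The last four terms are bounded below as follows:
\begin{align*}
\delta\vt^\beta(\vt-\tvt)&\ge\tfrac12\delta\vt^{\beta+1}-c(\tvt)\delta,\\
\delta(\vr-\vr_0)g&\ge-c\delta(1+\vt^{5/2}),\\
fg&\ge f\big(cL^{2/3}-cL^{-4/3}\vt^3\big)\ge c\delta^{-2}f-c\delta|\Div\vu|\vt^3,\\
\ep\Grad\vr\cdot\Grad g&\ge-\ep\frac{|\partial_\vt g|^2}{4\partial_\vr g}|\Grad\vt|^2\ge-c\ep L\sigma\ge-c\delta\sigma .
\end{align*}
The second line is \eqref{m7} with $\alpha=1$. The third is \eqref{m7} with $\alpha=4/3$, because $f\le L|\Div\vu|$ and $f=0$ unless $\vr\ge L/2$. The fourth follows from \eqref{m6}. By \eqref{a4}, the negative terms have integral at most $c(\tvt)\delta D$.

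(b) Testing \eqref{a1} by $1$ shows that $m(t)=\int_\Omega\vr$ satisfies $m'=\delta(M_0-m)-\int_\Omega f$. We also test \eqref{a1} by $\vr$. By periodicity,
\begin{equation}\label{a6}
\int_\Omega\vr\le M_0,\qquad \iQ A=\delta M_0T,\qquad \ep\iQ|\Grad\vr|^2\lesssim L^2D^{1/2}.
\end{equation}
Part (a) with $\psi=1$, $\tvt=\Theta$ yields
\[
D\lesssim1+\delta D+\Big|\iQ\vr\vu\cdot\Grad G\Big|+\Big|\iQ\frac{\vq}{\vt}\cdot\Grad\Theta\Big|+\iQ\vr s\,(1+|\vu|).
\]
The first integral is $\lesssim1+\delta D$, by \eqref{a3} with $\xi=G$ and \eqref{a6}. In the second, $\vq/\vt=-\Grad\mathcal K(\vt)$ with $\mathcal K'(\vt)=\kappa(\vt)/\vt$. As $\Theta$ is harmonic and $\vt=\Theta$ on $\partial\Omega$, we may replace $\mathcal K(\vt)$ by $\mathcal K(\Theta)$, so this integral is bounded. By \eqref{m5} and \eqref{a4}, the third is
\[
\lesssim\lambda\|\vr\|_{L^2L^{6/5}}D^{1/2}+c(\lambda)D^{\frac12+\frac3\beta}.
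\]
Since $\beta>6$ and $\delta$ is small, Young's inequality gives \eqref{a5}.
\end{proof}

\subsection{Existence of approximate solutions}

\begin{Proposition}\label{P1}
Problem \eqref{a1}, \eqref{a2} has a solution $\vw\in\cC$, $\vr\in H^1(Q)$ with $0<\inf\vr$ and $\vr\le L$. It satisfies \eqref{a5}.
\end{Proposition}

\begin{proof}
Let $\cC_R=\{\vw\in\cC:\langle\vw,\vw\rangle\le R\}$. This is a compact convex subset of $C(S_T;C^1(\Ov\Omega))$, and we give it that topology. Let $\Pi$ be the projection of the Hilbert space $X$ onto $\cC_R$.

Given $(r,\vw)\in L^2(Q)\times\cC_R$, put $\hat r=\min\{r^+,L\}$. Fourier series in $t$ provide a unique periodic weak solution of the linear Neumann problem
\begin{equation}\label{a7}
\partial_t\vr-\ep\Delta\vr+\delta\vr=\delta\vr_0-\Div(\hat r\vu)-\chi(\hat r)|\Div\vu| .
\end{equation}
It depends continuously on $(r,\vw)$ and stays bounded in $L^2H^1\cap H^1(S_T;(H^1)^*)$, a space compactly embedded in $L^2(Q)$. Form $\sL$ with $\hat r$ in place of $\vr$, except in the factor $\Grad\vr$, and let $\boldsymbol\ell\in X$ represent it. The map
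\[
(r,\vw)\mapsto\big(\vr,\Pi(-\boldsymbol\ell)\big)
\]
of $L^2(Q)\times\cC_R$ into itself is continuous and has precompact range. By Schauder's theorem it has a fixed point $(\vr,\vw)$.

We test \eqref{a7} by $(\vr-L)^+$, and by $(\tau-\vr)^+$ with $0<\tau<L/2$. Since $\chi(L)=L$, and $\chi=0$ on $[0,\tau]$, we get
\begin{gather*}
\delta\iQ(\vr-\vr_0)(\vr-L)^+\le-L\iQ(\Div\vu+|\Div\vu|)(\vr-L)^+\le0,\\
\delta\vr_0\iQ(\tau-\vr)^+\le\tau\big(\delta+2\|\Div\vu\|_{L^\infty}\big)\iQ(\tau-\vr)^+ .
\end{gather*}
Hence $\tau\le\vr\le L$ for small $\tau$. So $\hat r=\vr$, and \eqref{a1} holds. The right--hand side of \eqref{a7} is now in $L^2(Q)$, whence $\vr\in H^1(Q)$.

The identity $\vw=\Pi(-\boldsymbol\ell)$ says that \eqref{a2} holds whenever $\vw+\vz\in\cC_R$. The choice $\vz=-\vw$ gives \eqref{a5} by Lemma \ref{L1}(b). As $\vr\le L$, this bounds $\langle\vw,\vw\rangle$ independently of $R$ and $\ep$. For large $R$ we therefore have $\langle\vw,\vw\rangle<R$. If $\vw+\vz\in\cC$, then $\vw+\tau\vz\in\cC_R$ for small $\tau>0$, and \eqref{a2} follows.
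\end{proof}

All the relations we need come from \eqref{a2}. The choices $\vz=\pm(\bfphi,0)$ give a momentum equation, and $\vz=(0,\phi)$ with $\phi\ge0$ gives an entropy inequality. For $0\le\psi\le1$ and $\tvt\in\mathcal T$ with $\tvt\ge\ep$, the choice $\vz=-\psi(\vu,\vt-\tvt)$ is admissible, because $(1-\psi)\vt+\psi\tvt\ge\ep$. With $\tilde\vw=(0,\tvt-\Theta)$,
\[
\langle\vw,\psi(\vw-\tilde\vw)\rangle\ge\ep^{16}\int_{S_T}\psi'(\partial_t\vw,\vw)_{H^3}-\langle\vw,\psi\tilde\vw\rangle\ge-c(\psi,\tvt)\ep^4D .
\]
Thus Lemma \ref{L1}(a) yields
\begin{equation}\label{a8}
\sH(\psi,\tvt)\le c(\tvt)\,\delta D+c(\psi,\tvt)\,\ep^4D .
\end{equation}
Finally, the definition of $D$, \eqref{a6} and the Cauchy--Schwarz inequality give
\begin{equation}\label{a9}
\|\sigma\|_{L^1(Q)}\le D,\qquad \|f\|_{L^1(Q)}\le\delta^2D,\qquad \|\vF\|_{L^1(Q)}\lesssim\delta^{1/2}D .
\end{equation}
Letting $\ep\to0$ produces the following solutions.

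\begin{Proposition}[{\bf approximate solutions}]\label{P2}
For each small $\delta>0$ there are a number $D\ge1$ and functions $0\le\vr\le L$, $0<\vt\in L^{\beta+1}(Q)$, $\vu\in L^3(Q)$, $0\le f\in L^2(Q)$, $\vF\in L^{6/5}(Q)$ with the following properties. We have $\vu,\vt-\Theta\in L^2H^1_0$, $\int_\Omega\vr\le M_0$, and $f=0$ on $\{\vr<L\}$. The bounds \eqref{a4}, \eqref{a5}, \eqref{a9} hold. Moreover,
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=\delta(\vr_0-\vr)-f\quad\text{against test functions in }C^1(\Ov Q),\label{a10}\\
\sM(\bfphi)+\iQ\vF\cdot\bfphi=0,\qquad \sN(\phi)+\delta\iQ\vt^\beta\phi\ge0,\qquad \sH(\psi,\tvt)\le c(\tvt)\,\delta D\label{a11}
\end{gather}
for all $\bfphi\in C_c^\infty(Q;\mathbb{R}^d)$, $0\le\phi\in C_c^\infty(Q)$, $\psi\in C^1(S_T;[0,1])$ and $\tvt\in\mathcal T$.
\end{Proposition}

We prove this as case (I) of Section \ref{C}; that case does not use the estimates of Section \ref{U}. By density, \eqref{a11} extends to all $\bfphi\in L^6W^{1,6}_0$ with $\partial_t\bfphi\in L^2(Q)$.

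\section{Uniform bounds}\label{U}

We estimate the solutions of Proposition \ref{P2} independently of $\delta$, in terms of
\[
\cE=1+\operatorname*{ess\,sup}_{t\in S_T}\int_\Omega\big(\vr|\vu|^2+\vr^{5/3}+\vt^4\big).
\]

\subsection{Energy estimates}

By \eqref{m5} and \eqref{a4}, the last inequality of \eqref{a11} with $\tvt=\Theta$ implies $-\iQ\psi'E_\Theta\lesssim D+\iQ\vr|\vu|^2$. Let $\psi$ approach the indicator of an arc of $S_T$. We see that $\int_\Omega E_\Theta$ exceeds its time average by at most $c(D+\iQ\vr|\vu|^2)$. In view of \eqref{m4} and \eqref{m5}, $\cE$ is finite and
\[
\cE\lesssim D+\iQ\vr|\vu|^2+\iQ\vr^{5/3}.
\]
Interpolation with the mass gives, for a.e.\ $t$,
\begin{equation}\label{u1}
\|\vr\|^2_{L^{6/5}}\le M_0\|\vr\|_{L^{3/2}},\qquad \|\vr\|_{L^{3/2}}\le M_0^{1/6}\cE^{1/2},\qquad \|\vr\|_{L^{5/3}}\le\cE^{3/5}.
\end{equation}
Since $\int_\Omega\vr|\vu|^2\le\|\vr\|_{L^{3/2}}\|\vu\|_{L^6}^2$, we conclude that
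\begin{equation}\label{u2}
\cE\lesssim\cE^{1/2}D+\iQ\vr^{5/3}.
\end{equation}

\subsection{Pressure estimates}

We recall two classical results.
\begin{itemize}
\item \emph{Renormalization} (DiPerna and Lions \cite{DL}; see the appendix of \cite{FN}). Let $z\in L^\infty(Q)$, $\vu\in L^2H^1_0$, $r\in L^1(Q)$, and $\partial_tz+\Div(z\vu)=r$ against test functions in $C^1(\Ov Q)$. Then, in the same sense and for every $b\in C^1(\mathbb{R})$,
\begin{equation}\label{DL}
\partial_tb(z)+\Div(b(z)\vu)+\big(zb'(z)-b(z)\big)\Div\vu=b'(z)r .
\end{equation}
\item \emph{Bogovskii's operator} (see \cite{GHH} and the appendix of \cite{FN}). There is a linear operator $\mathcal B$, acting on $v$ with zero mean, such that $\Div\mathcal Bv=v$. For $1<q<\infty$ it is bounded from $L^q(\Omega)$ to $W^{1,q}_0(\Omega)$, and from $(W^{1,q'}(\Omega))^*$ to $L^q(\Omega)$.
\end{itemize}

Fix a smooth concave function $T_1$ with $T_1(\xi)=\xi$ on $[0,1]$ and $T_1$ constant on $[2,\infty)$. For $k\ge1$ let $T_k(\xi)=kT_1(\xi/k)$. If $2k\le L$, then $T_k'(\vr)f=0$, so by \eqref{DL}
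\begin{equation}\label{u3}
\partial_tT_k(\vr)+\Div(T_k(\vr)\vu)=r_k:=\big(T_k(\vr)-\vr T_k'(\vr)\big)\Div\vu+\delta T_k'(\vr)(\vr_0-\vr).
\end{equation}
Here $|r_k|\lesssim(1+T_k(\vr))(1+|\Div\vu|)$. Also $\|1+T_k(\vr)\|_{L^{15}}\lesssim k^{14/15}$, because $T_k(\vr)\le\min\{\vr,2k\}$. Consequently $\bfphi=\mathcal B\big[T_k(\vr)-|\Omega|^{-1}\int_\Omega T_k(\vr)\big]$ satisfies, for a.e.\ $t$,
\[
\|\bfphi\|_{L^\infty}+\|\Grad\bfphi\|_{L^{15}}\lesssim k^{14/15},\qquad
\|\partial_t\bfphi\|_{L^{30/7}}\lesssim\|T_k(\vr)\vu\|_{L^{30/7}}+\|r_k\|_{L^{30/17}}\lesssim k^{14/15}(1+\|\vu\|_{H^1}).
\]
On the other hand, by \eqref{u1}, \eqref{a4} and \eqref{a9},
\[
\|\vr\vu\|_{L^2L^{30/23}}\lesssim\cE^{3/5}D^{1/2},\qquad
\|\vr\vu\otimes\vu\|_{L^1L^{15/14}}+\|\bS\|_{L^1L^{15/14}}+\|\vF\|_{L^1(Q)}\lesssim\cE^{3/5}D .
\]
Using $\bfphi$ in the momentum equation, we get $\iQ pT_k(\vr)\lesssim\iQ p+k^{14/15}\cE^{3/5}D$. Hence
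\begin{equation}\label{u4}
\int_{\{\vr>2k\}}\vr^{5/3}\lesssim k^{-1}\cE+k^{-1/15}\cE^{3/5}D\quad\text{for all }k\ge1,
\end{equation}
the case $2k>L$ being trivial.

\subsection{Uniform bounds for $\delta\to0$}

We have $\int_{\{\vr\le2k\}}\vr^{5/3}\lesssim k^{2/3}$. So \eqref{u2} and \eqref{u4} give
\[
\cE\lesssim\cE^{1/2}D+k^{2/3}+k^{-1}\cE+k^{-1/15}\cE^{3/5}D .
\]
Take $k=k_0D^3$, with a constant $k_0$ large enough to absorb the third term. Then $\cE\lesssim\cE^{1/2}D+D^2+\cE^{3/5}D^{4/5}$, and Young's inequality yields
\begin{equation}\label{u5}
\cE\lesssim D^2 .
\end{equation}
By \eqref{a5} and \eqref{u1}, $D\le c(\lambda)+c\lambda\cE^{1/2}\le c(\lambda)+c\lambda D$. We fix $\lambda$ small, and then sum \eqref{u4} over dyadic $k$. This gives
\begin{equation}\label{u6}
D+\cE+\iQ\vr^{\frac53+\frac1{16}}\lesssim1 .
\end{equation}

\section{Convergence}\label{C}

We treat two sequences $(\vr_n,\vt_n,\vu_n)$ together:
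\begin{itemize}
\item[(I)] solutions from Proposition \ref{P1}, with $\delta$ fixed and $\ep_n\to0$;
\item[(II)] solutions from Proposition \ref{P2}, with $\delta_n\to0$; here we put $\ep_n=0$.
\end{itemize}
In case (I) constants may depend on $\delta$. In both cases $D_n$ is bounded, so \eqref{a4} and \eqref{a9} are uniform bounds. In addition,
\begin{equation}\label{c1}
\|\vr_n\|_{L^\infty L^{5/3}}+\|\vr_n\|_{L^{5/3+1/16}(Q)}+\|\vr_n\vu_n\|_{L^3L^{5/4}}+\|\vt_n\|_{L^{\beta+1}(Q)}\lesssim1 .
\end{equation}
In case (I) this follows from $\vr_n\le L$ and the definition of $D$. In case (II) it follows from \eqref{u6} and $\int_\Omega\vt^{\beta+1}\le\|\vt^{\beta/2}\|_{L^6}^2\|\vt\|_{L^{3/2}}$. In particular, $\vr_n|\vu_n|^2$, $p_n$, $\vr_ne_n$, $\vr_ns_n\vu_n$ and $\bS_n$ are bounded in $L^q(Q)$ for some $q>1$.

We pass to subsequences freely. A bar denotes a weak limit, and $(\vr,\vt,\vu)$ is the weak limit of $(\vr_n,\vt_n,\vu_n)$. We write $J_\tau$ for mollification in $x$ at scale $\tau$, with $J_0$ the identity.

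\subsection{Products and temperature}

Call a sequence $v_n$ \emph{slow} if $t\mapsto\int_\Omega v_n\xi$ is precompact in $L^1(S_T)$ for each $\xi\in C_c^\infty(\Omega)$. The following is a form of \cite[Lemma 5.1]{L}.

\begin{Lemma}\label{L2}
Let $v_n$ be slow, let $y_n$ be bounded in $L^2H^1$, and let $v_n$ and $v_ny_n$ be bounded in $L^q(Q)$ for some $q>1$. Then $\Ov{v_ny_n}=\Ov{v_n}\;\Ov{y_n}$.
\end{Lemma}

\begin{proof}
Suppose first that $y_n$ is uniformly bounded. Then $y_n-J_\tau y_n\to0$ in $L^{q'}_{\rm loc}(Q)$ as $\tau\to0$, uniformly in $n$. For fixed small $\tau$ and $\xi\in C_c^\infty(\Omega)$, the sequence $J_\tau(\xi v_n)$ converges strongly in $L^1(Q)$. The claim follows by moving $J_\tau$ from one factor to the other. In general, truncate $y_n$ at the levels $\pm m$ and let $m\to\infty$, using the equi--integrability of $v_ny_n$.
\end{proof}

The sequences $\vr_n$, $b(\vr_n)$, $\vr_n\vu_n$ and $\vr_ns_n$ are slow, for any smooth $b$ with compactly supported derivative. Indeed, test their equations by $\psi(t)\xi(x)$ with $\psi,\xi\ge0$. The time derivative of $\int_\Omega v_n\xi$ is then bounded below by a bounded sequence in $L^1(S_T)$. By periodicity, $\int_\Omega v_n\xi$ is bounded in $BV(S_T)$. In case (I), we use \eqref{a6} for $b(\vr_n)$. For the last two sequences we first subtract the corresponding component of $\ep_n^{16}(\partial_t\vw_n,\xi)_{H^3}$, which tends to $0$ in $L^2(S_T)$.

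Lemma \ref{L2} gives $\Ov{\vr_n\vu_n}=\vr\vu$ and $\Ov{\vr_n\vu_n\otimes\vu_n}=\vr\vu\otimes\vu$. Expanding the square, we get
\begin{equation}\label{c2}
\iQ\vr_n|\vu_n-\vu|^2\to0 .
\end{equation}

Consider the Young measure of $(\vr_n,\vt_n)$. By the bound on $\log\vt_n$ it is carried by $[0,\infty)\times(0,\infty)$. Lemma \ref{L2}, applied to $b_1(\vr_n)$ and $b_2(\vt_n)$ with $b_i\in C_c^\infty(\mathbb{R})$, shows that it is a product $\mathcal Y^\vr\otimes\mathcal Y^\vt$ a.e. Applied to $\vr_ns_n$ and $\vt_n$, the lemma shows that the functions $\theta\mapsto\int\xi s(\xi,\theta)\,{\rm d}\mathcal Y^\vr(\xi)$ and $\theta\mapsto\theta$ have zero covariance under $\mathcal Y^\vt$. Both are strictly increasing, so $\mathcal Y^\vt$ is a Dirac mass. Thus $\vt_n\to\vt>0$ a.e.

\subsection{Effective viscous flux}

Let $z_n=T_k(\vr_n)$ and $z=\Ov{z_n}$. In case (I) we take $k=L$, so that $z_n=\vr_n$. In case (II), $k\in\mathbb{N}$ is arbitrary.

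\begin{Lemma}\label{L3}
With a constant independent of $k$,
\begin{equation}\label{c3}
\Ov{|T_k(\vr_n)-T_k(\vr)|^{8/3}}\lesssim(1+\vt)\big(\Ov{z_n\Div\vu_n}-z\Div\vu\big)\quad\text{a.e. in }Q .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{The test function.} Extend all functions by zero outside $\Omega$. By \eqref{a1} or \eqref{u3},
\[
\partial_tz_n+\Div\big(z_n\vu_n-\ep_n1_\Omega\Grad z_n\big)=r_n\quad\text{in }S_T\times\mathbb{R}^d,
\]
with $r_n$ bounded in $L^2$. By \eqref{a6} and Lemma \ref{L2}, $\partial_tz+\Div(z\vu)=\Ov{r_n}$. The uniformly bounded sequence $y_n=J_{\ep_n}(z_n-z)$ therefore satisfies
\begin{gather*}
\partial_ty_n+\Div(y_n\vu)=\tilde r_n+\Div\mathbf h_n,\qquad \tilde r_n\rightharpoonup0\ \text{in }L^2,\\
\mathbf h_n=J_{\ep_n}\big[\ep_n1_\Omega\Grad z_n-z_n(\vu_n-\vu)\big]+y_n\vu-J_{\ep_n}[(z_n-z)\vu].
\end{gather*}
In case (I), the last two terms together are $O(\ep_n\|\Grad\vu\|_{L^2})$ in $L^2$. So \eqref{a6} and \eqref{c2} give $\mathbf h_n\to0$ in $L^2$. In case (II), $\mathbf h_n=-z_n(\vu_n-\vu)$ tends to $0$ in $L^2$ and is bounded in $L^2L^6$, so it tends to $0$ in $L^2L^5$. In both cases $y_n-(z_n-z)\to0$ in $L^q$ for all $q<\infty$, since $\ep_n\Grad z_n\to0$ in $L^2(Q)$.

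Let $\Phi_n=\Grad\Delta^{-1}y_n$, where $\Delta^{-1}$ is the Newtonian potential. The operator $\mathcal R=\Grad\Delta^{-1}\Div$ is bounded on $L^q(\mathbb{R}^d)$ for $1<q<\infty$. Locally in $x$, the sequence $\Phi_n$ is bounded in $L^\infty W^{1,q}$ for all $q<\infty$ and in $H^1(S_T;L^2)$. Hence $\Phi_n\to0$ locally uniformly.

We use $\zeta\Phi_n$, $\zeta\in C_c^\infty(Q)$, in the momentum equation. In case (I), $\|\zeta\Phi_n\|_{H^1(S_T;H^3)}\lesssim\ep_n^{-3}$, so $\langle\vw_n,(\zeta\Phi_n,0)\rangle=O(\ep_n)$. The term with $\ep_n\Grad\vr_n$ also tends to $0$, as $\Grad(\vu_n\cdot\zeta\Phi_n)$ is bounded in $L^2$. So do all terms in which $\Phi_n$ is not differentiated. What remains is
\begin{equation}\label{c4}
\iQ\zeta\Big[\vr_n\vu_n\cdot(\partial_t+\vu_n\cdot\Grad)\Phi_n+p_ny_n-\bS_n:\Grad\Phi_n\Big]\to0 .
\end{equation}

\emph{The inertial term tends to zero.} The sequence $\vr_n|\vu_n||\vu_n-\vu|$ is bounded in $L^{30/29}(Q)$ and tends to $0$ in $L^1(Q)$ by \eqref{c2}. So we may replace $\vu_n\cdot\Grad$ by $\vu\cdot\Grad$. Now
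\[
(\partial_t+\vu\cdot\Grad)\Phi_n=\mathbf W_n+\Grad\Delta^{-1}\tilde r_n+\mathcal R\mathbf h_n,\qquad
\mathbf W_n=\vu\cdot\Grad\Phi_n-\mathcal R(y_n\vu).
\]
The last term contributes nothing in the limit, since $\vr_n\vu_n$ is bounded in $L^2(Q)$ in case (I) and in $L^2L^{5/4}$ in case (II). The middle term tends weakly to $0$ in $L^2H^1$, so Lemma \ref{L2} applies to it.

The commutator obeys $\|\mathbf W_n\|_{L^2L^5}\lesssim\|\vu\|_{L^2L^6}$. If $\vu$ is replaced by a smooth field, $\mathbf W_n(t)$ is the image of $y_n(t)$ under an integral operator with kernel $O(|x-x'|^{1-d})$. Since $y_n(t)=\Div\Phi_n(t)\to0$ weakly--$*$ in $L^\infty$, this image tends to $0$ pointwise and boundedly. By density, $\mathbf W_n\to0$ in $L^2L^5$, which suffices.

\emph{The viscous term.} We may replace $\vt_n$ by $\vt$ in $\mu$ and $\eta$, since these coefficients converge in $L^4(Q)$. The matrix $\Grad\Phi_n$ is symmetric with trace $y_n$. So for $v\in C_c^\infty(Q)$,
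\[
\iQ v\,\big(\Grad\vu_n:\Grad\Phi_n-y_n\Div\vu_n\big)=\iQ\sum_{i,j}\big(\partial_jv\,\partial_iu^i_n-\partial_iv\,\partial_ju^i_n\big)\Phi^j_n\to0 .
\]
By density in $L^4(Q)$, the left--hand side also tends to $0$ for $v=\zeta\mu(\vt)$. Thus \eqref{c4} becomes Lions' identity
\[
\Ov{p_nz_n}-\Ov{p_n}\,z=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\big(\Ov{z_n\Div\vu_n}-z\Div\vu\big).
\]

\emph{Monotonicity.} The left--hand side is the covariance of $p(\cdot,\vt)$ and $T_k$ under $\mathcal Y^\vr$. By \eqref{m4}, $p(\xi,\vt)-c\xi^{5/3}$ increases in $\xi$. So this covariance is at least $c$ times that of $\xi^{5/3}$ and $T_k$, which equals
\[
\Ov{(\vr_n^{5/3}-\vr^{5/3})(T_k(\vr_n)-T_k(\vr))}+\big(\Ov{\vr_n^{5/3}}-\vr^{5/3}\big)\big(T_k(\vr)-z\big).
\]
The second term is nonnegative by Jensen's inequality. The first dominates the left--hand side of \eqref{c3}.
\end{proof}

\subsection{Strong convergence of the density}

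\emph{Case (I).} The sequence $f_n\le L|\Div\vu_n|$ has a weak limit $f\ge0$ in $L^2(Q)$, and \eqref{a10} holds. For small $\tau>0$ let
\[
b(\xi)=(\xi+\tau)\log\frac{\xi+\tau}{L+\tau}-\xi,\qquad 0\le\xi\le L .
\]
This function is convex, $b'\le0=b'(L)$, and $\xi b'-b=\xi+O(\tau|\log\tau|)$. Since $f_n=0$ unless $\vr_n\ge L-\ep_n$, we have $b'(\vr_n)f_n\to0$ in $L^2(Q)$. Test \eqref{a1} by $b'(\vr_n)$, and apply \eqref{DL} to \eqref{a10}:
\begin{align*}
\iQ\big(\vr_nb'(\vr_n)-b(\vr_n)\big)\Div\vu_n&\le\delta\iQ(\vr_0-\vr_n)b'(\vr_n)+o(1),\\
\iQ\big(\vr b'(\vr)-b(\vr)\big)\Div\vu&\ge\delta\iQ(\vr_0-\vr)b'(\vr).
\end{align*}
The function $(\vr_0-\xi)b'(\xi)$ is concave, so its integral is weakly upper semicontinuous. Letting $n\to\infty$ and then $\tau\to0$, we get $\iQ\Ov{\vr_n\Div\vu_n}\le\iQ\vr\Div\vu$. By \eqref{c3}, $\vr_n\to\vr$ in $L^1(Q)$.

\medskip
\emph{Case (II).} By \eqref{a9}, the right--hand side of \eqref{a10} tends to $0$ in $L^1(Q)$. So $(\vr,\vu)$ solves the equation of continuity. Write $z^k=\Ov{T_k(\vr_n)}$ and
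\[
O_k=\limsup_{n\to\infty}\|T_k(\vr_n)-T_k(\vr)\|_{L^{16/7}(Q)},\qquad
I_k=\iQ\big(\Ov{T_k(\vr_n)\Div\vu_n}-z^k\Div\vu\big).
\]
By \eqref{c1}, $T_k(\vr_n)-\vr_n\to0$ in $L^1(Q)$ as $k\to\infty$, uniformly in $n$. Hence $z^k\to\vr$ in $L^1(Q)$. Also $\|z^k-T_k(\vr)\|_{L^{16/7}}\le O_k$. From \eqref{c3}, $\vt\in L^6(Q)$ and H\"older's inequality,
\begin{equation}\label{c5}
O_k^{8/3}\lesssim I_k\lesssim O_k,\qquad\text{so}\qquad O_k\lesssim1 .
\end{equation}

We show that $\vr$ is renormalized. By \eqref{u3}, $\partial_tz^k+\Div(z^k\vu)=R^k$, where $R^k$ is the weak limit of $(T_k(\vr_n)-\vr_nT_k'(\vr_n))\Div\vu_n$. Let $b'$ be supported in $[-m,m]$ and let $k\ge2m$. On $\{z^k\le m\}$,
\[
0\le T_k(\vr_n)-\vr_nT_k'(\vr_n)\le2\,|T_k(\vr_n)-z^k|\,1_{\{\vr_n>k\}} .
\]
Since $|\{\vr_n>k\}|\lesssim1/k$, it follows that $\|b'(z^k)R^k\|_{L^1(Q)}\le c(b)\,O_kk^{-1/16}\to0$. Letting $k\to\infty$ in \eqref{DL} for $z^k$ gives the renormalized equation of Definition \ref{D1}.

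Now take $b(\xi)=\xi\int_0^\xi(T_k(y)-\tau)^+y^{-2}\,{\rm d}y$ with $\tau>0$. It is of class $C^1$, affine for large $\xi$, and $\xi b'-b=(T_k-\tau)^+$. Integrate the renormalized equations for $\vr_n$ and for $\vr$ over $Q$. Letting $n\to\infty$ and then $\tau\to0$, we find
\[
\iQ\Ov{T_k(\vr_n)\Div\vu_n}=0=\iQ T_k(\vr)\Div\vu,\qquad\text{so}\qquad I_k=\iQ\big(T_k(\vr)-z^k\big)\Div\vu .
\]
As $k\to\infty$, $T_k(\vr)-z^k$ tends to $0$ in $L^1(Q)$ and is bounded in $L^{16/7}(Q)$. So it tends to $0$ in $L^2(Q)$, and $I_k\to0$. By \eqref{c5}, $O_k\to0$, whence $\vr_n\to\vr$ in $L^1(Q)$.

\subsection{End of the proof}

In both cases we may now assume that $(\vr_n,\vt_n)\to(\vr,\vt)$ a.e. By \eqref{c1}, the sequences $p_n$, $\vr_ne_n$ and $\vt_n^\beta$ converge in $L^1(Q)$, and $\vr_ns_n$ converges in $L^2L^{6/5}$. This identifies the limit of $\vr_ns_n\vu_n$. The flux $-\vq_n/\vt_n$ is the product of $\sqrt{\kappa(\vt_n)}$, which converges strongly in $L^2$, and $\sqrt{\kappa(\vt_n)}\Grad\vt_n/\vt_n$, which converges weakly in $L^2$. The stress $\bS_n$ is treated likewise. Finally, $\sigma_n$ is a nonnegative quadratic form in $(\Grad\vu_n,\Grad\vt_n)$ whose coefficients converge a.e. By Egorov's theorem, $\iQ\phi\sigma\le\liminf\iQ\phi\sigma_n$ for bounded $\phi\ge0$. For fixed test functions, therefore,
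\begin{equation}\label{c6}
\sM=\lim\sM_n,\qquad \sN\ge\limsup\sN_n,\qquad \sH\le\liminf\sH_n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{P2}]
In case (I) let $D=\lim D_n$, and let $\vF$ be the weak limit of $\vF_n$ in $L^{6/5}(Q)$. For fixed test functions, $\langle\vw_n,\vz\rangle$ and the term with $\ep_n\Grad\vr_n$ tend to $0$. So \eqref{a2}, \eqref{a8} and \eqref{c6} give \eqref{a11}. The bounds pass to the limit by lower semicontinuity and the strong convergence of $\vr_n$. Since $0\le(L-\vr_n)f_n\le\ep_nf_n$, we have $(L-\vr)f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In case (II), $\vF_n$ and $\delta_n\vt_n^\beta$ tend to $0$ in $L^1(Q)$. By \eqref{a11} and \eqref{c6}, $\sM=0$, $\sN\ge0$ and $\sH\le0$ for the test functions of Proposition \ref{P2}. Mollification extends the first two relations to $C^1_c$ test functions.

For a general $\tvt$, cut $\tvt-\Theta$ off at distance $1/j$ from $\partial\Omega$ and mollify. Since $|\tvt-\Theta|\le c(\tvt)\operatorname{dist}(x,\partial\Omega)$, this gives $\tvt_j\in\mathcal T$ that converge uniformly to $\tvt$, with first derivatives converging boundedly a.e. Hence $\sH(\psi,\tvt)\le0$.

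The regularity in Definition \ref{D1} follows from \eqref{a4} and \eqref{u6}, and the weak continuity in time from the equations. Integrating \eqref{a10} gives $0\le M_0T-\iQ\vr_n=\delta_n^{-1}\iQ f_n\le\delta_nD_n\to0$. The mass of $\vr$ is constant in time, so it equals $M_0$.
\end{proof}

\section{Concluding remarks}\label{R}

The last section of \cite{FGS} conjectures that the force need not be potential if $d=2$ or if the mass is small. It also points out that the Robin approximation depends on the potential. Our scheme does not, and the conjecture follows.

\begin{Corollary}
Theorem \ref{T1} remains true with $\Grad G$ replaced by any $\mathbf g\in L^\infty(Q;\mathbb{R}^d)$, provided that $d=2$, or that $M_0$ is small in terms of $\|\mathbf g\|_{L^\infty}$ and the other data.
\end{Corollary}

\begin{proof}
The potential was used only in Lemma \ref{L1}(b). There we now estimate
\[
\Big|\iQ\vr\vu\cdot\mathbf g\Big|\lesssim\|\vr\|_{L^2L^q}D^{1/2},
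\]
with $q=6/5$ if $d=3$ and $q=10/9$ if $d=2$. This adds $c\|\vr\|^2_{L^2L^q}$ to the right--hand side of \eqref{a5}. Propositions \ref{P1} and \ref{P2} are otherwise unchanged, and so is \eqref{u5}. If $d=2$, interpolation bounds the new term by $c\,\cE^{3/10}\lesssim D^{3/5}$. If $d=3$, \eqref{u1} bounds it by $cM_0^{7/6}D$, with $c$ uniform for $M_0\le1$. In either case it can be absorbed, and \eqref{u6} follows.
\end{proof}

Our estimates do not decide the case of a general force in three dimensions with large mass.

\end{document}
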